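\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gb}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\negl}{\mathrm{negl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title[Subgaussian random projections of convex cones]{Subgaussian random projections of convex cones: universality of the approximate kinematic formulae}
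\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Ren proved that the image of a closed convex cone $K\subset\R^n$ under an $m\times n$ Gaussian matrix begins to meet a second cone $L$ when $\sqrt{\delta(K)}-\sqrt{m-\delta(L)}$ crosses a window of constant width around zero. Here $\delta$ is the statistical dimension. We extend this to matrices with independent standardized subgaussian entries. When $\max\{\delta(K),m-\delta(L)\}$ is proportional to $N=m+n$, the window has width at most $(1+\rho)\,\mathrm{polylog}\,N$, where $\rho$ measures the largest coordinate of the mean projection of a Gaussian vector onto the two cones. If either cone is a subspace, then $\rho$ can be dropped. In particular, for $m\asymp n$ the null space of the matrix escapes an arbitrary cone at $m=\delta(K)+O(\sqrt n\,\mathrm{polylog}\,n)$, which sharpens the $o(n)$ universality law of Oymak and Tropp to the Gaussian width of the transition, up to logarithms. For general pairs of cones we show that universality can fail, even for Rademacher matrices, and that the linear dependence on $\rho$ is optimal.

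The proof rests on a version of Gordon's min-max inequality for non-Gaussian matrices with polylogarithmic error. The non-Gaussian remainder in the interpolation is absorbed by the nonnegative term that Gordon's argument discards.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results}

\subsection{The problem and motivating questions}
For a closed convex cone $K\subset\R^n$, let $\Pi_K$ be the metric projection onto $K$ and let $\delta(K)\equiv\E\norm{\Pi_K(g)}^2$, $g\sim\mathcal N(0,I_n)$, be its statistical dimension. Let $L\subset\R^m$ be a second closed convex cone. Building on \cite{ALMT14}, Han and Ren \cite[Theorem 1.1]{HR22} proved that for non-trivial $K,L$, a standard Gaussian matrix $G\in\R^{m\times n}$ and $t\ge1$,
\begin{equation}\label{eq:HR}
\begin{aligned}
\sqrt{\delta(K)}-\sqrt{m-\delta(L)}\le -C\sqrt t\ &\Rightarrow\ \Prob(L\cap GK=\{0\})\ge1-e^{-t},\\
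\sqrt{\delta(K)}-\sqrt{m-\delta(L)}\ge C\sqrt t\ &\Rightarrow\ \Prob(L\cap GK\ne\{0\})\ge1-e^{-t}.
\end{aligned}
\end{equation}
They proved the same for $K\cap G^{-1}L$, where $G^{-1}L\equiv\{x:Gx\in L\}$. Rotationally invariant models are now understood in great detail. There are exact formulae for the mean Grassmann angles of $GK$ \cite{ALW17,GKZ19}, and the conic intrinsic volumes are known to be log-concave \cite{FW26} and to obey a central limit theorem \cite{GNP17,Kab26}.

This paper drops rotational invariance. Throughout, $A\in\R^{m\times n}$ has independent entries with
\begin{equation}\label{eq:model}
\E A_{ij}=0,\qquad \E A_{ij}^2=1,\qquad \E\exp(A_{ij}^2/M^2)\le2 .
\end{equation}
The entries need not be symmetric, continuous or identically distributed.

Much less is known for this model, and the known results concern $L=\{0\}$. Donoho and Tanner \cite{DT09} observed numerically that the phase transition of $\ell_1$ minimization does not depend on the law of the entries, and \cite{BLM15} proved this for a class of subgaussian matrices. The closest earlier result is that of Oymak and Tropp \cite{OT18}. For an arbitrary cone $K$ and symmetric entries with five bounded moments, they locate the transition of $K\cap\ker A$ at $m=\delta(K)+o(n)$; see also \cite{ASH19}. In the Gaussian case the error is $O(\sqrt n)$. Two questions remain.

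\begin{question}\label{q1}
Is the location of the transition in \eqref{eq:HR} universal for every pair $(K,L)$?
\end{question}

\begin{question}\label{q2}
When it is, does the transition occur in a window as narrow as the Gaussian one?
\end{question}

\subsection{Some heuristics for non-Gaussian projections}
In the Gaussian problem, the direction in $K$ that comes closest to being mapped into $L$ resembles $x=\Pi_K(g)/\sqrt{\delta(K)}$. Each coordinate of $\Pi_K(g)$ has fluctuations of order at most one, so large coordinates can only come from the mean. We therefore put
\[
\rho(K)\equiv\norm{\E\,\Pi_K(g)}_\infty .
\]
The vector $\E\,\Pi_K(g)$ also appears in \cite{GNP17,Kab26}, where its Euclidean norm governs the variance of the intrinsic volumes. We have $\rho(K)=0$ for a subspace and $\rho(K)=1/\sqrt{2\pi}$ for an orthant.

If $\rho(K)$ is small, then $Ax$ is close to Gaussian. If $\rho(K)$ is large, then $Ax$ remembers the law of a few columns, and its distance to $L$ may change. The exception is a subspace $L$, for which the mean squared distance depends only on the covariance. The roles of the two cones are exchanged by duality. This suggests the parameter
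\[
\rho(K,L)\equiv\begin{cases}0,&\text{if $K$ or $L$ is a linear subspace},\\ \rho(K)+\rho(L),&\text{otherwise}.\end{cases}
\]

\subsection{Approximate kinematic formulae: main results}

\subsubsection{Random projections and pre-images}
Write $N\equiv m+n$ and $\delta_*\equiv\max\{\delta(K),m-\delta(L)\}$.

\begin{theorem}\label{thm:main}
There are a universal constant $C_0$ and a constant $C=C(M)$ with the following property. Let $A$ satisfy \eqref{eq:model}, let $\{0\}\ne K\subset\R^n$ and $L\subset\R^m$ be closed convex cones, let $t\ge1$, and put
\[
W_t\equiv C\,\big(1+\rho(K,L)\big)\Big(\frac{N}{\delta_*}\,(t+\log N)\Big)^{C_0}.
\]
\begin{enumerate}
\item If $\sqrt{\delta(K)}-\sqrt{m-\delta(L)}\le-W_t$, then with probability at least $1-e^{-t}$,
\[
K\cap A^{-1}L=\{0\}\quad\text{and}\quad L\cap AK=\{0\}.
\]
\item If $\sqrt{\delta(K)}-\sqrt{m-\delta(L)}\ge W_t$, then with probability at least $1-e^{-t}$,
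\[
AK-L=\R^m,\quad K\cap A^{-1}L\ne\{0\},\quad\text{and, if $L\neq\{0\}$,}\quad L\cap AK\ne\{0\}.
\]
\end{enumerate}
\end{theorem}

The quantities $\sqrt{\delta(K)}$ and $\sqrt{m-\delta(L)}$ are typically of order $\sqrt N$. If $\delta_*\asymp N$ and $\rho(K,L)$ is bounded, Theorem \ref{thm:main} gives \eqref{eq:HR} for every matrix \eqref{eq:model}, with $\sqrt t$ replaced by $(t+\log N)^{C_0}$.

\subsubsection{Connections to Gordon's Escape Theorem}
For $L=\{0\}$ the theorem places no condition on $K$. Since $|\sqrt m-\sqrt{\delta(K)}|\ge|m-\delta(K)|/(2\sqrt n)$ for $m\le n$, it gives the following two-sided escape theorem.

\begin{corollary}\label{cor:escape}
Let $\epsilon n\le m\le n$ for some $\epsilon>0$, and let $K\subset\R^n$ be any closed convex cone. There is $C=C(M,\epsilon)$ such that the following hold for $t\ge1$.
\begin{enumerate}
\item If $m\ge\delta(K)+C\sqrt n\,(t+\log n)^{C_0}$, then $\Prob(K\cap\ker A=\{0\})\ge1-e^{-t}$.
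\item If $m\le\delta(K)-C\sqrt n\,(t+\log n)^{C_0}$, then $\Prob(K\cap\ker A\ne\{0\},\ AK=\R^m)\ge1-e^{-t}$.
\end{enumerate}
\end{corollary}

The factor $\sqrt n$ is needed already for Gaussian matrices and $K=\R^n_{\ge0}$, where the probability is a binomial tail (Wendel's formula, see \cite{GKZ19}). So Question \ref{q2} has a positive answer in this regime, up to logarithms.

\subsubsection{Failure of universality}
The answer to Question \ref{q1} is negative, and the dependence of $W_t$ on $\rho(K,L)$ is the correct one.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Let $m=n\to\infty$ and let $A$ have i.i.d.\ Rademacher entries. There are cones $K,L$ with $\delta_*\ge n/\log^2n$ and $\delta(K)/(m-\delta(L))\to0$, for which nevertheless $\Prob(L\cap AK\ne\{0\})\to1$.
\item There are universal constants $M,k_0,c,C>0$ with the following property. For $m\to\infty$ and any $k_0\le k\le m/\log^2m$, there are a matrix \eqref{eq:model} and cones $K,L$ with $\delta_*\ge cN$,
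\[
\rho(K,L)\le C\sqrt{m/k},\qquad \sqrt{\delta(K)}-\sqrt{m-\delta(L)}\ge c\sqrt{m/k},
\]
for which nevertheless $\Prob(K\cap A^{-1}L=\{0\})\to1$.
\end{enumerate}
\end{proposition}

Both examples use circular cones with a sparse axis. Such cones were used in \cite{OT18} to show numerically that a restricted minimum of $\norm{Ax}_1$ is not universal.

Theorem \ref{thm:main} and Proposition \ref{prop:sharp} determine the worst-case window up to logarithms when $\delta_*\ge N/\mathrm{polylog}\,N$. Outside this range our result falls short of \eqref{eq:HR}. The theorem stays informative for $\delta_*\ge N^{1-c}$, with a small universal $c$, but we do not know whether the factor $N/\delta_*$ can be removed. We have not optimized $C_0$, and \eqref{eq:model} asks for lighter tails than \cite{OT18} does.

\subsection{Organization}
Section \ref{sec:app} gives two applications. Section \ref{sec:overview} describes the method and states the comparison inequality, which is proved in Section \ref{sec:comp}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The remaining proofs are in Section \ref{sec:rest}.

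\subsection{Some further notation}
We write $B_n(r)$ for the centered Euclidean ball of radius $r$, $B_n\equiv B_n(1)$, $K^\circ$ for the polar cone, and $\sh_Y(z)\equiv\sup_{y\in Y}\ip yz$. The vector $x_S$ agrees with $x$ on $S$ and vanishes elsewhere, and $\norm{x}_0$ is the size of the support of $x$. The vectors $g\in\R^n$ and $h\in\R^m$ are standard Gaussian, and $g,h,A$ are independent. Constants $c,C$ and those implicit in $\lesssim$ depend only on $M$.

We put $\ell\equiv C_1(t+\log N)$ and always have $\ell\le N$. A quantity is \emph{negligible}, written $\negl$, if it is at most $N^Ce^{-c\ell}$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. The constant $C_1=C_1(M)$ is chosen last. It is so large that $\ell$ exceeds any given constant and every negligible quantity below is at most $e^{-t}$.

\section{Applications}\label{sec:app}

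\subsection{Application I: Linear inverse problems}
Let $F:\R^n\to\R$ be convex and $s_0\in\R^n$. Consider minimizing $F(s)$ subject to $As=As_0$. Let $K$ be the closure of the descent cone $\{s:F(s_0+\eta s)\le F(s_0)\text{ for some }\eta>0\}$.

\begin{corollary}\label{cor:inverse}
Under the condition of Corollary \ref{cor:escape}(1), $s_0$ is the unique minimizer with probability at least $1-e^{-t}$. Under the condition of Corollary \ref{cor:escape}(2), it fails to be so with probability at least $1-e^{-t}$.
\end{corollary}

For example, with Rademacher measurements and $m\asymp n$, both $\ell_1$ and nuclear norm minimization have their transition within $\sqrt n\,\mathrm{polylog}\,n$ measurements of the Gaussian one.

\subsection{Application II: Cone constrained logistic regression}
Let $X_1,\dots,X_m$ be the rows of a matrix satisfying \eqref{eq:model}. Let $Y_1,\dots,Y_m$ be i.i.d.\ uniform signs independent of them, as under the global null. A cone constrained maximum likelihood estimator (MLE) is a minimizer of $\sum_i\log(1+e^{-Y_i\ip{X_i}{s}})$ over $s\in K$, where $K\neq\{0\}$. The next statement was proved for Gaussian designs in \cite{HR22}, with $\sqrt t$ in place of $W$.

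\begin{corollary}\label{cor:logistic}
Let $\epsilon\le m/n\le1/\epsilon$, $t\geq 1$ and $W\equiv C(M,\epsilon)(1+\rho(K))(t+\log N)^{C_0}$. With probability at least $1-e^{-t}$, the MLE exists if $\sqrt m\ge\sqrt{2\delta(K)}+W$, and does not exist if $\sqrt m\le\sqrt{2\delta(K)}-W$.
\end{corollary}

\section{Overview of the proof and preliminaries}\label{sec:overview}

\subsection{Brief review of earlier methods}
The proof of \eqref{eq:HR} uses Gordon's inequality \cite{Gor88}. It replaces $\ip y{Gx}$ in a min-max problem over unit vectors by $\ip hy+\ip gx$. The universality proofs in \cite{OT18,HS23} first replace $A$ by $G$, using Lindeberg's method on a log-sum-exp smoothing. Suppose $x$ and $y$ have coordinates of order $N^{-1/2}$. At inverse temperature $\beta$, the smoothing costs about $N/\beta$ and the third derivatives cost about $\beta^2/N$. The best total is $N^{1/3}$, against a main term of order $N^{1/2}$; compare the relative rate $n^{-1/6}$ in \cite[Theorem 2.3]{HS23}.

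\subsection{Our method of proof}
We interpolate directly between $A$ and Gordon's auxiliary process, at $\beta\approx N/\mathrm{polylog}\,N$. The second order terms produce Gordon's nonnegative term. An algebraic identity splits each third order term into two parts. One part is a derivative in $g$ or $h$, and Gaussian integration by parts makes it small. The other part is bounded by a small multiple of Gordon's term.

Three ingredients are borrowed: nested log-sum-exp smoothing of min-max problems (see \cite{HS23,Nested26}), approximate integration by parts \cite{CH06}, and the separation of large from small coordinates \cite{OT18}. What is new is the treatment of the third order terms, and the way large coordinates are carried through the interpolation.

A point of $K$ will be written as $\mu+u+x$, with a fixed center $\mu$, a sparse part $u$ and a flat part $x$. A point of $L^\circ$ will be written as $\nu+y$. Only the interaction $\ip y{Ax}$ is replaced by Gaussian terms.

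\begin{proposition}[Comparison inequality]\label{prop:comp}
Let $\mu\in B_n$ and $\nu\in B_m$. Let $T\subset B_n(6)\times B_n(6)$ and $Y\subset B_m(2)$ be non-empty. Let $r,p\ge0$, $v\equiv\sqrt{r+2p}$, $R\in[0,6]$, and suppose that
\[
\kappa\ge N^{-1/2},\qquad 2\ell\kappa\le\lambda\le\kappa_j\le\tfrac12\ \ (1\le j\le n),\qquad N^{-1/2}\le v_0\le\min\{v,w,1\}.
\]
Assume that all $(u,x)\in T$ and $y\in Y$ satisfy
\begin{gather}
|x_j|\le\kappa_j\ \text{ and }\ u_jx_j=0\ \text{ for all } j,\qquad \textstyle\sum_{j:u_j\ne0}(u_j^2+\kappa_j^2)\le R^2,\qquad \norm y_\infty\le\kappa,\label{eq:P1}\\
\max\big\{|\norm x^2-r|,\ |\ip\mu x-p|,\ |\norm y^2-w^2|,\ |\ip\nu y|\big\}\le\kappa.\label{eq:P2}
\end{gather}
Define
\begin{align*}
\sP&\equiv\inf_{(u,x)\in T}\sup_{y\in Y}\ \ip{\nu+y}{A(\mu+u+x)},\\
\sQ&\equiv\inf_{(u,x)\in T}\sup_{y\in Y}\ \big\{\ip y{A(\mu+u)+vh}+\ip{A^\top\nu+wg}x\big\}.
\end{align*}
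If $|z|\le N$ and $\sQ\ge z$ w.o.p., then $\sP\ge z-C\cE$ w.o.p. Here, with $\bar\kappa\equiv\max_j\kappa_j$,
\[
\cE\equiv\frac{\ell^4}{v_0^2}\,N\kappa\bar\kappa\,\Big(1+\sum_j\kappa_j^2\Big)+\ell N\kappa^2\,\frac{R^2}{\lambda}.
\]
\end{proposition}

No convexity is assumed. The first term of $\cE$ is polylogarithmic when all the parameters $\kappa,\kappa_j$ are $N^{-1/2}$, and $v_0$ is $1$, up to logarithms. The second term will be paid for by the geometry of the cones, since a sparse part of size $R$ raises $\sQ$ by about $\sqrt NR^2$. We note that \eqref{eq:P1} implies
\begin{equation}\label{eq:sparse}
\norm u_0\le R^2/\lambda^2,\qquad \max\big\{\norm u_1,\ \norm u\sqrt{\norm u_0}\big\}\le R^2/\lambda .
\end{equation}

\subsection{Some basic convex geometry}
By Moreau's decomposition, $\Pi_K+\Pi_{K^\circ}=\mathrm{id}$. Hence $\delta(K)+\delta(K^\circ)=n$, $\rho(K^\circ)=\rho(K)$, and $\ip zs\le\ip{\Pi_Kz}s$ for $s\in K$. Since $\Pi_K$ is $1$-Lipschitz, the Gaussian Poincar\'e and concentration inequalities give $\E\norm{\Pi_Kg}\ge\sqrt{\delta(K)}-1$ and, w.o.p.,
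\begin{equation}\label{eq:proj}
\big|\norm{\Pi_Kg}-\sqrt{\delta(K)}\big|+\norm{\Pi_Kg-\E\Pi_Kg}_\infty\lesssim\sqrt\ell .
\end{equation}
Applying Cauchy--Schwarz to $\E\ip{\Pi_Kg-\E\Pi_Kg}g=\delta(K)$ gives
\begin{equation}\label{eq:mean}
\norm{\E\Pi_Kg}^2\le\delta(K)-\delta(K)^2/n .
\end{equation}

\subsection{Further probabilistic tools}
In (F2) and (F3), $Z$ has independent coordinates with subgaussian norms $\lesssim1$.
\begin{enumerate}
\item[(F1)] W.o.p., $\norm A_{\mathrm{op}}+\norm g+\norm h\lesssim\sqrt N$ \cite[Theorem 4.4.5]{Ver18}.
\item[(F2)] If $F$ is $b_k$-Lipschitz in its $k$-th variable, then $\Prob(|F(Z)-\E F(Z)|>s)\le2\exp(-cs^2/\sum_kb_k^2)$ \cite{Kon14}. In particular, a centered linear form with bounded coefficient norm is $\lesssim\sqrt\ell$ w.o.p.
\item[(F3)] If the coordinates of $Z$ are standardized and $P$ is an orthogonal projection of rank $k$, then $|\norm{PZ}-\sqrt k|\lesssim\sqrt\ell$ w.o.p. \cite[Theorem 2.1]{RV13}.
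\item[(F4)] A sum of independent centered variables $Z_k$ of total variance one can be coupled with a standard Gaussian variable so that the mean squared difference is at most $C\sum_k\E Z_k^4$ \cite{Rio09}.
\item[(F5)] For compact $X,Y$ and continuous $\psi$, Gordon's inequality \cite{Gor88,TOH14} gives
\[
\Prob\Big(\min_{X}\max_{Y}\{\ip y{Gx}+\psi(x,y)\}\le0\Big)\le2\,\Prob\Big(\min_{X}\max_{Y}\{\norm x\ip hy+\norm y\ip gx+\psi(x,y)\}\le0\Big).
\]
\end{enumerate}

\section{Proof of Proposition \ref{prop:comp}}\label{sec:comp}

\subsection{Smoothing and interpolation}
Round all coordinates of $u,x,y$ toward zero, to multiples of $N^{-3}$. This preserves \eqref{eq:P1}, preserves \eqref{eq:P2} with $2\kappa$ in place of $\kappa$, and changes $\sP$ and $\sQ$ by $O(1)$ w.o.p. We may therefore assume that $\log|T|+\log|Y|\lesssim N\log N$. By \eqref{eq:sparse}, the logarithm of the number of distinct $u$ is $\lesssim R^2\lambda^{-2}\log N$. Put
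\[
\theta\equiv1/\lambda,\qquad\beta\equiv1/(\ell\kappa\bar\kappa),\qquad\text{so that}\quad 2\le\theta\le\beta/2,\quad\theta\kappa\le1/\ell,\quad\beta\kappa\kappa_j\le1/\ell .
\]

We build a tree of depth four. The root has two children, $*$ and $o$. Below $*$ one chooses successively $u$, then $x$ with $(u,x)\in T$, then $y\in Y$. Below $o$ there is a single path, whose leaf is also called $o$. We regard $u,x,y$ as functions on the leaves, equal to zero at $o$.

Given a function $H$ on the leaves, put $V=H$ there. At a node of depth $k\le3$ put
\[
V\equiv\frac1{\eta_k}\log\sum_{\text{children}}e^{\eta_kV(\text{child})},\qquad(\eta_0,\eta_1,\eta_2,\eta_3)\equiv(-1,-\theta,-\beta,\beta).
\]
Let $\Phi(H)$ be the value at the root. The counting bounds above give
\begin{equation}\label{eq:smooth}
\Big|V(*)-\min_{(u,x)\in T}\max_{y\in Y}H\Big|\lesssim\frac{R^2\log N}{\lambda}+\frac{N\log N}\beta\lesssim\cE .
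\end{equation}
The extra leaf $o$ will convert a bound in expectation into a tail bound.

Choose a random path from the root, moving from a node of depth $k$ to a child with probability $\exp\{\eta_k(V(\text{child})-V(\text{node}))\}$. Write $\gb f$ for the mean of $f$ at the resulting leaf, and $\varpi$ for the probability of passing through $*$. For $0\le k\le4$, let $\pi_k$ be the law of two leaves $(s^1,s^2)$ whose paths agree up to depth $k$ and then continue independently. Write $\gb\cdot_k$ for the mean under $\pi_k$, and $\Delta f\equiv f(s^1)-f(s^2)$.

The derivative of $V(\text{node})$ in a direction $e$ is the conditional mean of $e$ given that node. So $D\Phi[f]=\gb f$. Differentiating once more gives $\sum_k\eta_k$ times the mean conditional covariance created at step $k$. After summation by parts, with $\eta_{-1}\equiv0$,
\begin{equation}\label{eq:hess}
D^2\Phi[f,f']=\frac12\sum_{k=0}^3(\eta_k-\eta_{k-1})\gb{\Delta f\,\Delta f'}_k .
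\end{equation}
Let $e_l(s)$ be the conditional mean of $e$ given the ancestor of $s$ at depth $l$, and put $\eta_4\equiv\beta$. The formula for the transition probabilities shows that
\begin{equation}\label{eq:score}
D\log\pi_k(s^1,s^2)[e]=\sum_{a=1,2}\ \sum_{l=0}^4c_{k,l,a}\,e_l(s^a),\qquad|c_{k,l,a}|\le2|\eta_l|,
\end{equation}
with deterministic coefficients $c_{k,l,a}$.

For $0\le\tau\le\tau_1\equiv1-1/N$, we evaluate all of these objects at $H=H_\tau$, defined as follows. At $o$ we put $H_\tau(o)\equiv z_\tau$, a deterministic number chosen later. At the other leaves,
\[
H_\tau\equiv\ip y{A(\mu+u)}+\ip\nu{Ax}+\tau\ip y{Ax}+v_\tau\ip hy+w_\tau\ip gx,
\]
where $v_\tau^2\equiv2p(1-\tau)+r(1-\tau^2)$ and $w_\tau^2\equiv w^2(1-\tau^2)$. Both $v_\tau$ and $w_\tau$ are at least $\sigma\equiv v_0\sqrt{1-\tau}\ge1/N$.

\subsection{Estimates for one entry}
Fix $(i,j)$ and consider the following functions on the leaves:
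\[
\xi\equiv x_j,\qquad\zeta\equiv y_i,\qquad f\equiv\xi\zeta,\qquad f'\equiv u_j\zeta .
\]
Define
\[
\cG_{ij}\equiv\frac12\sum_{k=0}^2(\eta_{k-1}-\eta_k)\gb{(\Delta\xi)^2(\Delta\zeta)^2}_k,\qquad \omega_j\equiv\gb{(u_j^2+\kappa_j^2)\mathbf 1_{u_j\ne0}} .
\]
The quantity $\cG_{ij}$ is Gordon's term. It is nonnegative, because $\eta_{k-1}-\eta_k\ge|\eta_k|/2$ for $k\le2$. By \eqref{eq:P1}, $\sum_j\omega_j\le R^2\varpi$. We drop the indices when they are fixed.

\begin{lemma}\label{lem:alg}
For every $H$ the following hold.
\begin{enumerate}
\item $D^2\Phi[f,f]=D^2\Phi[\xi^2\zeta,\zeta]+D^2\Phi[\xi\zeta^2,\xi]-\frac12D^2\Phi[\xi^2,\zeta^2]+\frac12\cG$. Moreover, $|D^2\Phi[\xi^2,\zeta^2]|\lesssim\kappa\kappa_j\sqrt{\beta\varpi\cG}$.
\item $\big|D^3\Phi[f,f,f]-D^3\Phi[\xi^3\zeta,\zeta,\zeta]-D^3\Phi[\xi\zeta^3,\xi,\xi]\big|\lesssim\cG/\ell$.
\item $|D^2\Phi[f,f']|+|D^3\Phi[f,f',f]|+|D^3\Phi[f,f',f']|\lesssim\theta\kappa^2\omega$.
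\end{enumerate}
\end{lemma}

\begin{proof}
(1). Insert into \eqref{eq:hess} the identity
\[
(\Delta(\xi\zeta))^2=\Delta(\xi^2\zeta)\Delta\zeta+\Delta(\xi\zeta^2)\Delta\xi-\tfrac12\Delta(\xi^2)\Delta(\zeta^2)-\tfrac12(\Delta\xi)^2(\Delta\zeta)^2,
\]
and note that $\Delta\xi=0$ under $\pi_3$. For the bound, use $|\Delta(\xi^2)\Delta(\zeta^2)|\le4\kappa\kappa_j|\Delta\xi\Delta\zeta|$ and Cauchy--Schwarz. The pairs other than $(o,o)$ have probability at most $2\varpi$ under each $\pi_k$.

(2). View $D^3\Phi$ as a symmetric signed measure on triples of leaves $(s^1,s^2,s^3)$. Since $\Phi(H+\text{const})=\Phi(H)+\text{const}$, it annihilates functions that depend on only two of the three leaves. Write $\xi_a\equiv\xi(s^a)$ and $\bar\xi\equiv(\xi_1^3+\xi_2^3+\xi_3^3)/3$, and likewise for $\zeta$. Then
\[
\xi_1\xi_2\xi_3\cdot\zeta_1\zeta_2\zeta_3=\bar\xi\,\zeta_1\zeta_2\zeta_3+\xi_1\xi_2\xi_3\,\bar\zeta-\bar\xi\bar\zeta+F,\qquad F\equiv(\bar\xi-\xi_1\xi_2\xi_3)(\bar\zeta-\zeta_1\zeta_2\zeta_3).
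\]
The first two terms integrate to the two terms subtracted in (2). The third integrates to zero. It remains to bound the integral of $F$.

We have $\bar\xi-\xi_1\xi_2\xi_3=\frac16(\xi_1+\xi_2+\xi_3)\sum_{a<b}(\xi_a-\xi_b)^2$. At least two of the three differences $|\xi_a-\xi_b|$ are at least half of the largest one, and the same holds for $\zeta$. So one pair has this property for both, and
\[
|F|\lesssim\kappa\kappa_j\sum_{a<b}(\xi_a-\xi_b)^2(\zeta_a-\zeta_b)^2 .
\]
By \eqref{eq:hess}, the signed measure $D^2\Phi$ is a combination of $\pi_0,\dots,\pi_4$ with coefficients $O(|\eta_k|)$. By \eqref{eq:score}, $D^3\Phi$ is then a combination, with coefficients $O(|\eta_k\eta_l|)$, of the following laws: draw $(s^1,s^2)$ from $\pi_k$, and let $s^3$ branch off one of the two paths at depth $l$. The pair marginals of this law are $\pi_k$, $\pi_l$ and $\pi_{\min(k,l)}$. Since $\Delta\xi=0$ under $\pi_3$ and $\pi_4$, the integral of $F$ is at most a constant times
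\[
\kappa\kappa_j\,\beta\sum_{k\le2}|\eta_k|\,\gb{(\Delta\xi)^2(\Delta\zeta)^2}_k\lesssim\cG/\ell .
\]

(3). Because $u_jx_j=0$, one of $f,f'$ vanishes identically below each node of depth two. So only $k=0,1$ contribute to \eqref{eq:hess} for the pair $(f,f')$, and their coefficients are at most $\theta$ in size. With $U\equiv|u_j(s^1)|+|u_j(s^2)|$ we have $|\Delta f\Delta f'|\lesssim\kappa^2\kappa_jU$. The logarithmic derivative \eqref{eq:score} is $\lesssim\beta\kappa\kappa_j\le1$ in the direction $f$. In the direction $f'$ it is $\lesssim\theta\kappa+\beta\kappa U\le1+U/\kappa_j$. Hence all three terms are $\lesssim\theta\kappa^2\gb{\kappa_j|u_j|+u_j^2}\lesssim\theta\kappa^2\omega$.
\end{proof}

The derivative of $H_\tau$ with respect to $A_{ij}$ is
\[
e=e_{ij}\equiv e^\circ+\tau f+f',\qquad e^\circ\equiv\mu_j\zeta+\nu_i\xi .
\]
The next lemma bounds the error made by integrating by parts in $A_{ij}$ as if it were Gaussian.

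\begin{lemma}\label{lem:ibp}
The remainder $\mathcal R_{ij}\equiv\E[A_{ij}\gb f]-\E D^2\Phi[f,e]$ satisfies
\[
|\mathcal R_{ij}|\le\frac\tau4\,\E\cG_{ij}+\frac{C\ell^3}{\sigma^2}\,\kappa\kappa_j(\mu_j^2+\nu_i^2+\kappa_j^2)\,\E\varpi+C\theta\kappa^2\,\E\omega_j+\negl .
\]
\end{lemma}

\begin{proof}
Let $\E_\alpha$ denote expectation with $A_{ij}$ frozen at $\alpha$, and put $\gamma\equiv|\mu_j|+|\nu_i|$. Differentiation in the direction $\zeta$ is $v_\tau^{-1}\partial/\partial h_i$, and differentiation in the direction $\xi$ is $w_\tau^{-1}\partial/\partial g_j$. Let $F$ be a smooth function of $H$ that is bounded by $N^C$ and has bounded derivatives, and let $d,d'\in\{\xi,\zeta\}$. Gaussian integration by parts and $|g_j|,|h_i|\le\sqrt\ell$ w.o.p.\ give
\begin{equation}\label{eq:gibp}
|\E_\alpha DF[d]|\lesssim\frac{\sqrt\ell}\sigma\,\E_\alpha|F|+\negl,\qquad|\E_\alpha D^2F[d,d']|\lesssim\frac\ell{\sigma^2}\,\E_\alpha|F|+\negl .
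\end{equation}
The same bounds hold with $\E$ in place of $\E_\alpha$.

\medskip\noindent\textbf{Case 1: $\gamma>\sigma/\ell$.} We bound the two terms of $\mathcal R_{ij}$ separately. The first is at most $\sqrt\ell\,\kappa\kappa_j\E\varpi+\negl$ in size. For the second, use \eqref{eq:gibp} for the part $e^\circ$, the bound $|D^2\Phi[f,f]|\lesssim\beta\kappa^2\kappa_j^2\varpi\le\kappa\kappa_j\varpi$, and Lemma \ref{lem:alg}(3). This gives
\[
|\mathcal R_{ij}|\lesssim\sqrt\ell\,(1+\gamma/\sigma)\,\kappa\kappa_j\E\varpi+\theta\kappa^2\E\omega+\negl .
\]
The claim follows because $1\le\gamma\ell/\sigma$.

\medskip\noindent\textbf{Case 2: $\gamma\le\sigma/\ell$.} Let $\varphi(\alpha)\equiv\E_\alpha\gb f$. Then $\mathcal R_{ij}=\E[A_{ij}\varphi(A_{ij})-\varphi'(A_{ij})]$, and $\varphi''(\alpha)=\E_\alpha D^3\Phi[f,e,e]$ is bounded by $N^C$. Taylor expansion at zero and \eqref{eq:model} give
\begin{equation}\label{eq:taylor}
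|\mathcal R_{ij}|\lesssim\sup_{|\alpha|\le\sqrt\ell}|\varphi''(\alpha)|+\negl .
\end{equation}

We expand $\varphi''$ using $e=e^\circ+\tau f+f'$, and omit negligible terms. By \eqref{eq:gibp} with $F=\gb f$,
\[
|\E_\alpha D^3\Phi[f,e^\circ,e^\circ]|\lesssim\ell\sigma^{-2}\gamma^2\kappa\kappa_j\,\E_\alpha\varpi .
\]
Next, differentiate the identity of Lemma \ref{lem:alg}(1) in the direction $e^\circ$, and apply \eqref{eq:gibp} to each term:
\begin{align*}
|\E_\alpha D^3\Phi[f,f,e^\circ]|&\lesssim\ell\sigma^{-2}\gamma\kappa\kappa_j^2\,\E_\alpha\varpi+\frac{\gamma\sqrt\ell}\sigma\,\E_\alpha\big[\cG+\kappa\kappa_j\sqrt{\beta\varpi\cG}\big]\\
&\lesssim\ell\sigma^{-2}\kappa\kappa_j(\gamma^2+\kappa_j^2)\,\E_\alpha\varpi+\ell^{-1/2}\,\E_\alpha\cG .
\end{align*}
The second line uses $\gamma\le\sigma/\ell$, the arithmetic-geometric mean inequality and $\beta\kappa\kappa_j\le1/\ell$. By Lemma \ref{lem:alg}(2) and \eqref{eq:gibp},
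\[
|\E_\alpha D^3\Phi[f,f,f]|\lesssim\ell\sigma^{-2}\kappa\kappa_j^3\,\E_\alpha\varpi+\ell^{-1}\E_\alpha\cG .
\]
The three terms containing $f'$ are $\lesssim\theta\kappa^2\E_\alpha\omega$, by Lemma \ref{lem:alg}(3) and \eqref{eq:gibp}. The two displays containing $\cG$ enter $\varphi''$ with factors $2\tau$ and $\tau^2$. Altogether,
\begin{equation}\label{eq:phi2}
|\varphi''(\alpha)|\lesssim\E_\alpha\Big[\ell\sigma^{-2}\kappa\kappa_j(\gamma^2+\kappa_j^2)\varpi+\tau\ell^{-1/2}\cG+\theta\kappa^2\omega\Big]+\negl .
\end{equation}

It remains to replace $\E_\alpha$ by $\E$. We claim that for $|\alpha|,|\alpha'|\le\sqrt\ell$, up to negligible terms,
\begin{equation}\label{eq:move}
\E_\alpha\varpi\lesssim\E_{\alpha'}\varpi,\qquad\E_\alpha\omega\lesssim\E_{\alpha'}\omega,\qquad\E_\alpha\cG\lesssim\E_{\alpha'}[\cG+\theta\kappa^2\omega].
\end{equation}
Passing from $\alpha'$ to $\alpha$ adds $(\alpha-\alpha')(e^\circ+\tau f+f')$ to $H$. We add the three parts in turn.
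\begin{itemize}
\item The part $e^\circ$ shifts $h_i$ and $g_j$ by at most $2/\sqrt\ell$. This changes their density by a bounded factor on $\{|h_i|,|g_j|\le\sqrt\ell\}$.
\item The part $\tau f$ changes $H$ by $O(1/\beta)$ in the supremum norm. So it changes every transition probability by a bounded factor.
\item The part $f'$ changes $H$ by $O(1/\theta)$. So it changes the transition probabilities out of depths $0$ and $1$ by bounded factors, and these determine $\varpi$ and $\omega$. It does not change the transitions below a node with $u_j=0$. In $\cG$, pairs of leaves with $u_j\ne0$ at both leaves contribute nothing. Pairs with $u_j\ne0$ at exactly one leaf occur only under $\pi_0$ and $\pi_1$, and contribute $\lesssim\theta\kappa^2\omega$.
\end{itemize}
This proves \eqref{eq:move}. Since $\Prob(|A_{ij}|\le\sqrt\ell)\ge1/2$, averaging over $\alpha'$ replaces $\E_{\alpha'}$ by $\E$. The lemma now follows from \eqref{eq:taylor} and \eqref{eq:phi2}, because $C\ell^{-1/2}\le1/4$.
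\end{proof}

\subsection{Completion of the proof}
Let $\dot H$ equal $\partial_\tau H_\tau$ off $o$ and zero at $o$. We have $v_\tau\dot v_\tau=-(p+\tau r)$ and $w_\tau\dot w_\tau=-\tau w^2$. Gaussian integration by parts gives
\begin{equation}\label{eq:dot}
\E\gb{\dot H}=\sum_{i,j}\big(\E D^2\Phi[x_jy_i,e_{ij}]+\mathcal R_{ij}\big)-(p+\tau r)\sum_i\E D^2\Phi[y_i,y_i]-\tau w^2\sum_j\E D^2\Phi[x_j,x_j].
\end{equation}
Summing Lemma \ref{lem:alg}(1) over $(i,j)$,
\begin{align*}
\sum_{i,j}D^2\Phi[x_jy_i,e_{ij}]={}&\sum_iD^2\Phi\big[(\ip\mu x+\tau\norm x^2)y_i,\,y_i\big]+\sum_jD^2\Phi\big[(\ip\nu y+\tau\norm y^2)x_j,\,x_j\big]\\
&-\frac\tau2D^2\Phi[\norm x^2,\norm y^2]+\sum_{i,j}D^2\Phi[x_jy_i,u_jy_i]+\frac\tau2\sum_{i,j}\cG_{ij}.
\end{align*}

The first two sums nearly cancel the last two sums of \eqref{eq:dot}. Indeed, $\psi\equiv\ip\mu x-p+\tau(\norm x^2-r)$ is $O(\kappa)$ off $o$ by \eqref{eq:P2}. Reversing the integration by parts,
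\[
\Big|\sum_i\E D^2\Phi[\psi y_i,y_i]\Big|=v_\tau^{-1}\big|\E\gb{\psi\ip hy}\big|\lesssim\frac{\kappa\sqrt N}\sigma\,\E\varpi+\negl .
\]
The second sum is handled in the same way. By \eqref{eq:hess} and \eqref{eq:P2}, $|D^2\Phi[\norm x^2,\norm y^2]|\lesssim(1+\beta\kappa^2)\varpi\lesssim\varpi$, since only $\pi_0$ can pair $o$ with another leaf. The fourth term is $\lesssim\theta N\kappa^2R^2\varpi$ by Lemma \ref{lem:alg}(3). The last term absorbs the terms $\frac\tau4\E\cG_{ij}$ of Lemma \ref{lem:ibp}. We conclude that
\[
\E\gb{\dot H}\ge-\varepsilon(\tau)\,\E\varpi-\negl,\qquad\varepsilon(\tau)\equiv C\Big[\frac{\ell^3}{\sigma^2}N\kappa\bar\kappa\Big(1+\sum_j\kappa_j^2\Big)+\frac{N\kappa^2R^2}\lambda\Big].
\]
The function $\varepsilon$ does not depend on $z_\tau$, and $\int_0^{\tau_1}\varepsilon\lesssim\cE$.

Now choose $z_\tau\equiv z-C'\cE-\int_0^\tau\varepsilon$ with a large constant $C'$, and let
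\[
\Theta_\tau\equiv z_\tau-\Phi(H_\tau)=\log\big(1+e^{z_\tau-V(*)}\big).
\]
Then $\frac{d}{d\tau}\E\Theta_\tau=-\varepsilon(\tau)\E\varpi-\E\gb{\dot H}\le\negl$. The min-max of $H_0$ is $\sQ$. By hypothesis and \eqref{eq:smooth}, $\Theta_0\le e^{-\ell}$ w.o.p. Also $\E\Theta_0^2\le N^C$. Hence $\E\Theta_0$ is negligible, and so is $\E\Theta_{\tau_1}$. By Markov's inequality, $V(*)\ge z_{\tau_1}\ge z-C\cE$ w.o.p.\ at time $\tau_1$.

Finally, by (F1), $H_{\tau_1}$ differs from $\ip{\nu+y}{A(\mu+u+x)}-\ip\nu{A(\mu+u)}$ by $O(1)$, uniformly off $o$, w.o.p. By (F2) and \eqref{eq:sparse}, w.o.p.\ and for all $u$,
\begin{equation}\label{eq:nuA}
|\ip\nu{A(\mu+u)}|\le|\ip\nu{A\mu}|+\norm{A^\top\nu}_\infty\norm u_1\lesssim\sqrt\ell\,(1+R^2/\lambda).
\end{equation}
Together with \eqref{eq:smooth}, this gives $\sP\ge z-C\cE$ w.o.p. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first prove part (1). Put
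\[
a\equiv\sqrt{\delta(K)},\qquad b\equiv\sqrt{\delta(L^\circ)}=\sqrt{\delta_*},\qquad\rho\equiv\rho(K,L),\qquad\Lambda\equiv\ell N/b^2\ge\ell .
\]
Taking $C\ge C_1^{C_0}$ in $W_t$, we may assume that
\begin{equation}\label{eq:gap}
(1+\rho)\Lambda^{C_0}\le b-a\le\sqrt N .
\end{equation}
With a universal exponent $q\ge4$ to be chosen, and $C_0$ much larger than $q$, set
\[
\kappa\equiv\Lambda^2/\sqrt N,\qquad\lambda\equiv\Lambda^q/\sqrt N,\qquad v_0\equiv\Lambda^{-q}.
\]
Exponents written $\Lambda^{O(1)}$ are universal and \emph{do not depend on $q$}. Constants depending on $M$ are absorbed into one power of $\Lambda$. We often use $\sqrt\ell/b=\sqrt{\Lambda/N}$.

\subsection{Test vectors in $L^\circ$}
Let $\nu\equiv\E\Pi_{L^\circ}(h)/b$ and $w^2\equiv1-\norm\nu^2$. By \eqref{eq:mean}, $w^2\ge b^2/m\ge1/\Lambda$. Define
\[
Y(\epsilon)\equiv\big\{y:\ \nu+y\in L^\circ\cap\partial B_m,\ \norm y_\infty\le\epsilon,\ |\ip\nu y|\le\epsilon/2\big\},
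\]
and put $Y_0\equiv Y(\Lambda/\sqrt N)\subset Y\equiv Y(\kappa)$. The set $Y$ satisfies the conditions on $y$ in \eqref{eq:P1} and \eqref{eq:P2}. By \eqref{eq:proj} and Gaussian concentration of $\ip\nu{\Pi_{L^\circ}h}$, the vector $\Pi_{L^\circ}h/\norm{\Pi_{L^\circ}h}-\nu$ lies in $Y_0$ w.o.p. Hence $\E\,\sh_{Y_0}(h)\ge b-2$.

\begin{lemma}\label{lem:spike}
Fix $v\in[0,1]$. W.o.p., all $u\in B_n(2)$ satisfy
\[
\sh_{Y_0}(Au+vh)\ge b\sqrt{v^2+\norm u^2/\ell^2}-\Lambda^2\big(1+\norm u\sqrt{\norm u_0}\big).
\]
If $L$ is a subspace, then w.o.p.\ they also satisfy $\sh_{Y_0}(Au)\ge b\norm u-\Lambda^2(1+\norm u\sqrt{\norm u_0})$.
\end{lemma}

\begin{proof}
By rounding toward zero, it suffices to treat $u\in N^{-3}\mathbb Z^n$, at a cost $O(1)$. The function $\sh_{Y_0}(Au+vh)$ is $(\Lambda|u_j|/\sqrt N)$-Lipschitz in $A_{ij}$. Let $k=\norm u_0\ge1$. By (F2), conditionally on $h$, the function deviates from its mean over $A$ by more than $\Lambda\norm u\sqrt{\ell k}$ with probability at most $2e^{-c\ell k}$. There are at most $(CN^4)^k$ such $u$. After a union bound, it remains to bound the means from below.

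Each coordinate $Z$ of $Au$ is centered, and $\E|Z|\ge c\norm u$ by the fourth moment bound. Let $\epsilon\equiv\E|Z|/4$. Then $\E(Z-s)_+\ge\epsilon$ for $|s|\le\epsilon$, and $\E(Z-s)_+\ge(-s)_+$ for all $s$. So $Z$ dominates a uniform sign times $\epsilon$ in the convex order. Hence it dominates every symmetric variable bounded by $\epsilon$, in particular $\norm u\ell^{-1}h_i'\mathbf 1_{|h_i'|\le\sqrt\ell}$, where $h'$ is an independent copy of $h$. The coordinates of $Au$ are independent and $\sh_{Y_0}$ is convex, so
\[
\E_A\,\sh_{Y_0}(Au+vh)\ge\E_{h'}\,\sh_{Y_0}\big(\norm u h'/\ell+vh\big)-1 .
\]
The right side depends on $u$ only through $\norm u$, and is $2$-Lipschitz in $h$. Its mean is at least $(b-2)\sqrt{v^2+\norm u^2/\ell^2}-1$. Gaussian concentration and a union bound over a grid of values of $\norm u$ prove the first claim.

If $L$ is a subspace, then $\nu=0$. Let $P$ be the orthogonal projection onto $L^\circ$. For fixed $u\ne0$, (F2) and (F3) show that w.o.p.\ $\norm{PAu}\ge(b-C\sqrt\ell)\norm u$ and $PAu/\norm{PAu}\in Y_0$. Thus $\E\,\sh_{Y_0}(Au)\ge b\norm u-C\sqrt\ell$, and the second claim follows.
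\end{proof}

\subsection{Decomposition of $K$}
Let $\fm\equiv\E\Pi_K(g)$. We define $\mu$, the numbers $\kappa_j$, and a set $S$ depending on $s\in K\cap\partial B_n$, in two cases.
\begin{itemize}
\item \textbf{Case I: $L$ is not a subspace.} Put $\mu\equiv0$, $\kappa_j\equiv\lambda(1+|\fm_j|)$ and $S\equiv\{j:|s_j|>\kappa_j\}$.
\item \textbf{Case II: $L$ is a subspace.} Put $\mu_j\equiv\mathrm{sign}(\fm_j)(|\fm_j|/b-\lambda)_+$, $\kappa_j\equiv2\lambda$ and $S\equiv\{j:|s_j-\fm_j/b|>\lambda\}$.
\end{itemize}
In both cases let $u\equiv(s-\mu)_S$, $x\equiv(s-\mu)_{S^c}$ and $R(s)^2\equiv\sum_{j\in S}(u_j^2+\kappa_j^2)$. Then $s=\mu+u+x$, $|x_j|\le\kappa_j$ and $\mu_jx_j\ge0$. Moreover,
\begin{equation}\label{eq:R}
R(s)^2\le2\norm u^2\ \text{ in Case I},\qquad R(s)^2\le8\sum_{j\in S}(s_j-\fm_j/b)^2\le32\ \text{ in Case II}.
\end{equation}
We also have
\[
\bar\kappa\le2\lambda(1+\rho),\qquad\sum_j\kappa_j^2\le4\Lambda^{2q},\qquad1-\norm\mu^2\ge1/\Lambda .
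\]
The first bound uses $\fm=0$ when $K$ is a subspace. The last follows in Case II from \eqref{eq:mean}, by treating $a^2\le b^2/2$ and $a^2>b^2/2$ separately.

Round $R(s)^2$ up, and round $\norm x^2$ and $\ip\mu x$ down, to multiples of $N^{-2}$. Call the results $R^2$, $r$ and $p$. This partitions $K\cap\partial B_n$ into $O(N^6)$ classes. Fix a class, let $T$ be its set of pairs $(u,x)$, and define $v,\sP,\sQ$ as in Proposition \ref{prop:comp}. Since $\norm s=1$ and $\ip ux=0$,
\begin{equation}\label{eq:v}
0\le1-\norm{\mu+u}^2-v^2\le3N^{-2}.
\end{equation}

We claim that, for $|z|\le N$,
\begin{equation}\label{eq:PQ}
\sQ\ge z\ \text{ w.o.p.}\quad\Longrightarrow\quad\sP\ge z-\Lambda^{O(1)}R^2/\lambda-\Lambda^{5q+O(1)}(1+\rho)\ \text{ w.o.p.}
\end{equation}
If $v\ge v_0$, this is Proposition \ref{prop:comp}, whose conditions on the parameters follow from \eqref{eq:gap}. If $v<v_0$, then $\norm x^2\le1-\norm{\mu+u}^2\le4v_0^2$. By (F1) and \eqref{eq:nuA}, w.o.p.
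\[
|\sP-\sQ|\lesssim v_0\sqrt N+\sqrt\ell\,(1+R^2/\lambda).
\]
In this case $R\ge\norm{\mu+u}-\norm\mu\ge1/(4\Lambda)$. So $v_0\sqrt N=1/\lambda\le16\Lambda^2R^2/\lambda$, and \eqref{eq:PQ} holds again.

\subsection{The auxiliary problem}

\begin{proposition}\label{prop:aux}
If $q$ is large enough, then for each class, w.o.p.,
\[
\sQ\ge\frac{b-a+bR^2}{64\,\ell^2}-\Lambda^{O(1)}\big(1+\rho+R^2/\lambda\big).
\]
\end{proposition}

\begin{proof}
Write $\mathrm{err}$ for any quantity bounded by $\Lambda^{O(1)}(1+\rho+R^2/\lambda)$. All estimates below hold w.o.p., simultaneously for all $(u,x)\in T$.

\medskip\noindent\textbf{Case I.} The vector $\hat g\equiv-(A^\top\nu+wg)$ has independent standardized subgaussian coordinates. We claim that there is a random vector $\tilde g$ such that
\begin{equation}\label{eq:couple}
\norm{\hat g-\tilde g}\le\Lambda^{O(1)}(1+\rho),\qquad\norm{\Pi_K\tilde g}\le a+C\sqrt\ell,\qquad\norm{\tilde g}_\infty+\norm{\Pi_K\tilde g-\fm}_\infty\lesssim\sqrt\ell .
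\end{equation}
If $K$ is a subspace, take $\tilde g=\hat g$ and use (F2) and (F3).

Otherwise $\norm\nu_\infty\le\rho/b$. Apply (F4) to the coordinates of $A^\top\nu/\norm\nu$. This couples $\hat g$, independently in each coordinate, with a standard Gaussian vector $\tilde g$ such that $\E(\hat g_j-\tilde g_j)^2\lesssim\norm\nu_\infty^2$. The squares $(\hat g_j-\tilde g_j)^2$ are $\lesssim\ell$ w.o.p. Truncation at that level and Bernstein's inequality give $\norm{\hat g-\tilde g}^2\lesssim n\rho^2/b^2+\ell^2$. The other two bounds in \eqref{eq:couple} follow from \eqref{eq:proj}.

Since $u+x\in K$, we have $\ip{\tilde g}{u+x}\le\ip{\Pi_K\tilde g}{u+x}$. Therefore
\[
\ip{\tilde g}x\le\ip{\Pi_K\tilde g}x+\ip{\Pi_K\tilde g-\tilde g}u\le(a+C\sqrt\ell)\norm x+C\sqrt\ell\sum_j\frac{\kappa_j|u_j|}\lambda .
\]
The last sum is at most $R^2/\lambda$, and $\norm x\le v+1/N$. So $\ip{A^\top\nu+wg}x\ge-av-\mathrm{err}$. By Lemma \ref{lem:spike}, \eqref{eq:sparse} and $v^2+\norm u^2\le1$,
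\[
\sh_Y(Au+vh)\ge bv+\frac{b\norm u^2}{2\ell^2}-\mathrm{err}.
\]
The sum of the two bounds is $(b-a)v+b\norm u^2/(2\ell^2)-\mathrm{err}$. We have $v+\norm u^2\ge1/2$ by \eqref{eq:v}, and $R^2\le2\norm u^2+N^{-2}$ by \eqref{eq:R}. The claim follows.

\medskip\noindent\textbf{Case II.} Here $\nu=0$, $w=1$ and $\rho=0$. Let $P$ be the orthogonal projection onto $L^\circ$, which has rank $b^2$. Put $Z_0\equiv A\mu+vh$ and $Z\equiv Z_0+Au$. If $A_j$ is the $j$-th column of $A$, then
\[
(A^\top PZ_0)_j=\mu_j\norm{PA_j}^2+\ip{A_j}{P(Z_0-\mu_jA_j)},
\]
and the two vectors in the last inner product are independent. So (F1)--(F3) give
\[
\norm{PZ_0}_\infty\lesssim\sqrt\ell,\qquad\big|\norm{PZ_0}^2-b^2(\norm\mu^2+v^2)\big|+\norm{A^\top PZ_0-b^2\mu}_\infty\lesssim\sqrt{N\ell}.
\]
By Lemma \ref{lem:spike}, there is $y_1\in Y_0$ with $\ip{y_1}{Au}\ge b\norm u-\mathrm{err}$. Put $y\equiv PZ_0/b+\norm uy_1$. Then $y\in L^\circ$ and $\norm y_\infty\lesssim\Lambda/\sqrt N$. Using \eqref{eq:sparse} and \eqref{eq:v},
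\begin{align*}
\ip yZ-\frac b2\norm y^2&=\frac{\norm{PZ_0}^2}{2b}+\frac{\ip{A^\top PZ_0}u}b+\norm u\ip{y_1}{Au}-\frac b2\norm u^2\\
&\ge\frac b2\big(\norm{\mu+u}^2+v^2\big)-\mathrm{err}\ \ge\ \frac b2-\mathrm{err}.
\end{align*}
For large $q$ this error is at most $b/4$, because $1/\lambda\le b\Lambda^{1/2-q}$. Since $\norm Z\lesssim\sqrt N$, it follows that $\norm y\gtrsim\Lambda^{-1/2}$, and hence $y/\norm y\in Y$. The display also gives $\ip yZ\ge b\norm y-\mathrm{err}$. Therefore $\sh_Y(Z)\ge b-\mathrm{err}$.

Now let $s=\mu+u+x$ and $s_*\equiv\Pi_K(-g)/b$. Then $\ip gx=\ip gs-\ip g{\mu+u}\ge-b\ip{s_*}s-\mathrm{err}$, so
\[
\sh_Y(Z)+\ip gx\ge\frac b2\big(1-\norm{s_*}^2\big)+\frac b2\norm{s-s_*}^2-\mathrm{err}.
\]
By \eqref{eq:proj} and \eqref{eq:gap}, $\norm{s_*}\le(a+C\sqrt\ell)/b\le1$. So the first term is at least $(b-a)/2-C\sqrt\ell$. Also $\norm{s_*-\fm/b}_\infty\le\lambda/2$. By the definition of $S$ and \eqref{eq:R}, this gives $\norm{s-s_*}^2\ge R(s)^2/32$. The claim follows.
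\end{proof}

\subsection{Completion of Theorem \ref{thm:main}}
(1). By \eqref{eq:PQ} and Proposition \ref{prop:aux}, for each class, w.o.p.,
\[
\sP\ge R^2\Big(\frac b{64\ell^2}-\frac{\Lambda^{O(1)}}\lambda\Big)+\Big(\frac{b-a}{64\ell^2}-\Lambda^{5q+O(1)}(1+\rho)\Big).
\]
Since $1/\lambda\le b\Lambda^{1/2-q}$, the first bracket is positive for a large universal $q$. By \eqref{eq:gap}, the second is then positive for a large universal $C_0$. Take a union bound over the classes. W.o.p., for every $s\in K\cap\partial B_n$ there is $y\in L^\circ$ with $\ip y{As}>0$, so that $As\notin L$. This proves $K\cap A^{-1}L=\{0\}$, which implies $L\cap AK=\{0\}$.

(2). Apply part (1) to the matrix $-A^\top$ and the pair $(L^\circ,K^\circ)$, which has the same $N$, $\delta_*$ and $\rho$. With probability at least $1-e^{-t}$, no nonzero $y\in L^\circ$ has $-A^\top y\in K^\circ$; this is trivial if $L^\circ=\{0\}$. Equivalently, the convex cone $AK-L$ has trivial polar. It is therefore dense, and being convex it equals $\R^m$. We distinguish three cases.

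If $L$ is not a subspace, choose $l\in L$ with $-l\notin L$, and write $l=As-l'$ with $s\in K$, $l'\in L$. Then $As=l+l'$ is a nonzero point of $L\cap AK$.

If $L\ne\{0\}$ is a subspace, run the argument with a hyperplane $L'$ of $L$. This changes $\sqrt{m-\delta(L)}$ by at most one, which is absorbed by doubling $C$. Choose $l\in L\setminus L'$ and write $l=As-l'$ with $l'\in L'$. Again $As$ is a nonzero point of $L\cap AK$. In both cases $s$ is a nonzero point of $K\cap A^{-1}L$.

Finally let $L=\{0\}$, so that $AK=\R^m$. If $K$ is a subspace, then $\dim K>m$ and $K$ meets $\ker A$ non-trivially. Otherwise choose $s\in K$ with $-s\notin K$, and $s'\in K$ with $As'=-As$. Then $0\ne s+s'\in K\cap\ker A$. \qed

\section{Proofs of Proposition \ref{prop:sharp} and for Section \ref{sec:app}}\label{sec:rest}

\subsection{Proof of Proposition \ref{prop:sharp}}
(1). Let $\epsilon\equiv1/\log n$, and write $x'$ for $x$ without its first coordinate. Put
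\[
K\equiv\{x:\norm{x'}\le\epsilon x_1\},\qquad L\equiv\{z:\norm{z'}_\infty\le4z_1/(\epsilon\sqrt n)\}.
\]
Then $\delta(K)\le\E(|g_1|+\epsilon\norm{g'})^2\le2+2\epsilon^2n$.

Fix $s>0$. Every $z\in L$ has $\norm{z'}_\infty\le s$ or $z_1\ge s\epsilon\sqrt n/4$. Therefore
\[
\mathrm{dist}(h,L)\ge\min\Big\{\Big(\sum_{i\ge2}(|h_i|-s)_+^2\Big)^{1/2},\ \frac{s\epsilon\sqrt n}4-|h_1|\Big\},
\]
which exceeds $s\epsilon\sqrt n/5$ with probability tending to one. Since $s$ is arbitrary and $m-\delta(L)=\E\,\mathrm{dist}^2(h,L)$, we get $(m-\delta(L))/(\epsilon^2n)\to\infty$.

On the other hand, let $\mathbf a$ be the first row of $A$, and take $x=(1,\epsilon\mathbf a'/\sqrt{n-1})\in K$. For large $n$, $(Ax)_1\ge\epsilon\sqrt n/2$. By Hoeffding's inequality, $\norm{(Ax)'}_\infty\le2$ with probability at least $1-2ne^{-(\log n)^2/2}$. On this event $0\ne Ax\in L$.

\medskip
(2). Let $n=k+n_0$. The first $k$ columns of $A$ have i.i.d.\ entries from a fixed bounded standardized law with negative third moment. The other columns form a standard Gaussian matrix $G$. Put
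\[
K\equiv\{(s\mathbf 1_k/\sqrt k,\,x):x\in\R^{n_0},\ \norm x\le s\},\qquad L\equiv\R^m_{\ge0}.
\]
The cone $K$ is isometric to a self-dual cone in $\R^{n_0+1}$, so $\delta(K)=(n_0+1)/2$. Also $\delta(L)=m/2$. By symmetry, $\E\Pi_K(g)$ is a multiple of $(\mathbf 1_k,0)$. Hence $\rho(K,L)\le\sqrt{\delta(K)/k}+1$.

Let $Z\in\R^m$ be the sum of the first $k$ columns divided by $\sqrt k$, and let $\phi(r)\equiv\E(Z_1+rh_1)_-^2$. The function $\psi(s)\equiv\E(s+h_1)_-^2$ has $\E\psi(g_1)=1$, and $\psi'''$ is $-2$ times the standard Gaussian density. The one-term Edgeworth expansion for smooth test functions therefore gives
\[
\phi(1)=\E\psi(Z_1)=1+c_1k^{-1/2}+O(1/k),\qquad c_1>0 .
\]
Choose $n_0\equiv\lceil m(1+c_1/(4\sqrt k))\rceil$. Then the stated bounds on $\delta_*$, $\rho(K,L)$ and the gap hold.

Since $Z_1$ is centered, convexity shows that $\phi(r)/r^2=\E(Z_1/r+h_1)_-^2$ is non-increasing in $r$, and that $\phi(r)\ge\phi(0)\ge c$. Thus, for $k\ge k_0$ and all $r\in[0,1]$,
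\[
\sqrt{m\phi(r)}-r\sqrt{n_0}\ge\sqrt{m\phi(r)}\Big(1-\sqrt{n_0/(m\phi(1))}\Big)\ge c\sqrt{m/k}\ge c\log m .
\]
By Bernstein's inequality and a grid in $r$, with probability tending to one,
\[
\sup_{r\in[0,1]}\big|\norm{(Z+rh)_-}-\sqrt{m\phi(r)}\big|+\big|\norm g-\sqrt{n_0}\big|\lesssim\sqrt{\log m},
\]
where now $g\in\R^{n_0}$. On this event, $\min_{r\in[0,1]}\{\norm{(Z+rh)_-}-r\norm g\}>0$. Apply (F5) conditionally on $Z$, with $X=B_{n_0}$ and $Y=L^\circ\cap\partial B_m$. With probability tending to one, no $x\in B_{n_0}$ has $Z+Gx\in L$. This means $K\cap A^{-1}L=\{0\}$. \qed

\subsection{Proof of Corollary \ref{cor:inverse}}
The point $s_0$ is the unique minimizer exactly when the descent cone meets $\ker A$ only at zero. The first claim follows from Corollary \ref{cor:escape}(1).

For the second, note that the descent cone contains the relative interior of $K$. If $K$ is a subspace, the two cones coincide and Corollary \ref{cor:escape}(2) applies. Otherwise $0$ is not in the relative interior of $K$. On the event $AK=\R^m$, the matrix $A$ maps this relative interior onto $\R^m$ \cite[Theorem 6.6]{Roc70}. So it contains a nonzero point of $\ker A$. \qed

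\subsection{Proof of Corollary \ref{cor:logistic}}
Conditionally on the labels, the matrix $A$ with rows $Y_iX_i$ satisfies \eqref{eq:model}. Apply Theorem \ref{thm:main} with $L=\R^m_{\ge0}$, for which $\delta(L)=m/2$ and $\rho(L)\le1$. If $K\cap A^{-1}L=\{0\}$, then $\norm{(As)_-}/\norm s$ is bounded away from zero on $K\setminus\{0\}$. The objective is then coercive on $K$, and a minimizer exists. If $AK-L=\R^m$, then some $s\in K$ has all coordinates of $As$ at least one. The objective tends to zero along the ray through $s$, so its infimum is not attained. \qed

\end{document}
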